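# Existence and order of the phase transition in frustrated antiferromagnetic S = 1 quantum spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that the $S=1$ chain
$$H(\alpha)=\sum_j \mathbf S_j\cdot\mathbf S_{j+1}+\alpha\sum_j\mathbf S_j\cdot\mathbf S_{j+2}$$
has a first order transition from the Haldane phase to a next-nearest neighbor (NNN) Haldane phase. Using the recent proof of the Haldane gap, we prove that the chain has two distinct gapped phases, at small and at large $\alpha$, and that the gap of long rings closes between them. At large $\alpha$ the string correlator of one subchain decays over $2\alpha^2/\kappa$ sites, with an exact formula for $\kappa$. We then add an explicit isotropic four-spin term of strength $\lambda$. For large $\lambda$ we prove that the transition is of first order. It lies at $\alpha_T=3/4+O(1/\lambda)$, the energy has a kink, the string order jumps from $4/9+O(1/\lambda)$ to zero, and the correlation length stays bounded on both sides. The order of the transition at $\lambda=0$ is not proved.

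## I. Introduction

Competing exchange interactions can change the ground state of a quantum magnet without breaking any symmetry. Such a change is hard to tell from a crossover, because no local order parameter is available. The standard example with integer spin is the $S=1$ chain
$$H(\alpha)=\sum_j \mathbf S_j\cdot\mathbf S_{j+1}+\alpha\sum_j\mathbf S_j\cdot\mathbf S_{j+2},\qquad \alpha\ge0 .\tag{1}$$

Early studies disagreed on whether (1) has a transition at all. Kolezhuk, Roth and Schollwöck [1] found by the density matrix renormalization group that the string order drops discontinuously at $\alpha=0.7444(6)$. They described the two sides by the Affleck-Kennedy-Lieb-Tasaki (AKLT) state [2] and its NNN analogue. They also observed a slow decay of the string correlator of one subchain, and left the $\alpha$ dependence of its decay length open.

Later calculations support this picture [3]. The most precise one places a weakly first order transition at $0.760616(2)$ [4]. The two phases are expected to differ topologically [5], and perturbation theory shows that interchain coupling destroys the string order of a single chain [6]. All this evidence is numerical or perturbative. On the rigorous side, Tasaki [7] showed how the twist operator forces topological transitions. The gap and the nontrivial index of the unfrustrated chain were established only recently [8–10].

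In this work we prove that the transition of (1) exists, and we determine the decay length asked for in Ref. [1]. We also prove the first order scenario of Ref. [1] for a deformation of (1) with the same symmetries. Section II states the results and Section III explains them. Sections IV and V contain the proofs.

## II. Summary of Results

We use rings whose length $L$ is a multiple of 4. The gap $\Delta_L$ is the difference between the two lowest eigenvalues, counted with multiplicity. In the ground state define
$$\mathcal O(r)=\Big\langle S^z_0\,e^{i\pi\sum_{k=1}^{r}S^z_k}\,S^z_r\Big\rangle,\qquad
\mathcal G(r)=\Big\langle S^z_0\,e^{i\pi\sum_{n=1}^{r}S^z_{2n}}\,S^z_{2r}\Big\rangle,\qquad
z_L=\Big\langle e^{\frac{2\pi i}{L}\sum_j jS^z_j}\Big\rangle .$$
Statements about the infinite chain hold for every limit point as $L\to\infty$. The string order parameter is obtained from $\mathcal O(r)$ by then taking $r\to\infty$ in the same sense. The constants $c,C>0$, and those in $O(\cdot)$, do not depend on $L,r,\alpha,\lambda$.

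**Theorem 1.** There are $0<\alpha_1<\alpha_2<\infty$ such that the following holds for (1) on all large rings.

(a) For $\alpha\le\alpha_1$, we have $\Delta_L(\alpha)=\Delta_L(0)[1+O(\alpha)]\ge c$ and $z_L=-1+O(1/L)$. The string order parameter differs from its unfrustrated value by $O(\alpha)$.

(b) For $\alpha\ge\alpha_2$, we have $\Delta_L(\alpha)=\alpha\Delta_{L/2}(0)[1+O(1/\alpha)]\ge c\alpha$ and $z_L=1+O(1/L)$. The string order parameter is zero.

(c) There is an $\alpha_L\in(\alpha_1,\alpha_2)$ with $\Delta_L(\alpha_L)\le 8\pi^2(1+4\alpha_2)/(3L)$.

Let $\mathcal O_0(r)$ be the string correlator of the infinite unfrustrated chain, and let $C_m(\tau)=\langle S^z_m e^{-\tau(H-E)}S^z_0\rangle$ be its imaginary-time spin correlator.

**Theorem 2.** For every $\delta>0$, the infinite chain (1) with $\alpha\ge\alpha_2$ satisfies
$$\sup_r\big|\mathcal G(r)-\mathcal O_0(r)\,e^{-\kappa r/\alpha^2}\big|\le C_\delta\,\alpha^{-1+\delta},\qquad
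\kappa=4\int_0^\infty\!\tau\sum_m\big[C_m(\tau)+C_{m+1}(\tau)\big]^2d\tau>0 .\tag{2}$$

Let $P_{ij}$ project the spins $i,j$ onto total spin 2. For an interval $I$ and $d=1,2$, let $\mathcal V^d_I$ be the common kernel of all $P_{j,j+d}$ inside $I$. On four consecutive sites these spaces have dimensions 4 and 16. Let $k_j$ project onto the orthogonal complement of $\mathcal V^1_I+\mathcal V^2_I$ for $I=\{j,\dots,j+3\}$, and set
$$H(\alpha,\lambda)=H(\alpha)+\lambda K,\qquad K=\sum_j k_j .\tag{3}$$

**Theorem 3.** For all sufficiently large $\lambda$ there is an $\alpha_T=3/4+O(1/\lambda)$ with the following properties in the range $0\le\alpha\le c\lambda$.

(a) For each $\alpha\ne\alpha_T$, all sufficiently large rings have a unique ground state, with gap at least $c\lambda$ and correlation length at most $C$.

(b) The string order parameter is $4/9+O(1/\lambda)$ for $\alpha<\alpha_T$ and zero for $\alpha>\alpha_T$.

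(c) The ground state energy per site $e(\alpha)$ has a kink:
$$e'(\alpha_T-0)=\tfrac49+O(1/\lambda),\qquad e'(\alpha_T+0)=-\tfrac43+O(1/\lambda).$$

Theorems 1 and 2 rely on the computer-assisted results of Ref. [8]. Theorem 3 is independent of them.

## III. Physical Scenario

This section gives the picture behind the proofs.

### A. The Two Phases

In the valence bond description, a cut through the chain crosses one singlet at $\alpha=0$ and two at $\alpha=\infty$. The sign of $z_L$ records this parity [11], and it can change only where the gap is small. To place that change at a finite, nonzero $\alpha$, one must show that neither limit is destroyed by an infinitesimal coupling.

### B. The String Correlator of a Subchain

The string in $\mathcal G$ rotates only the even spins, so it reverses the transverse interchain exchange along its length. Thus $\mathcal G$ measures the overlap of two slightly different ground states, and it loses a fraction of order $\alpha^{-2}$ per cell. Each even spin couples to the sum of two adjacent odd spins. This produces the combination $C_m+C_{m+1}$ in (2), in which the antiferromagnetic fluctuations largely cancel.

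### C. The First Order Transition

Let $\Omega_1$ and $\Omega_2$ be the normalized AKLT and NNN-AKLT states. Their energies per site under (1) are
$$-\tfrac43+\tfrac49\alpha\qquad\text{and}\qquad-\tfrac43\alpha .\tag{4}$$
These cross at $3/4$, which is the variational estimate of Ref. [1]. The term $K$ gives both states zero energy and penalizes domain walls between them. As a result, the crossing survives quantum fluctuations.

Four sites are needed for this construction. On three sites, $\mathcal V^1+\mathcal V^2$ contains all three triplets. A nonnegative three-site term that annihilates $\Omega_1$ and $\Omega_2$ therefore annihilates the dimer states too.

## IV. Analytical Results: The Frustrated Heisenberg Chain

### A. General Remarks

We use three results on the unfrustrated ring of even length $N$.

- **(H1)** For large $N$ the ground state is unique and the gap is at least a constant $\Delta>0$ [8].
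- **(H2)** These ground states converge to a state $\omega$. For each fixed local observable the error is $O(\sqrt N e^{-c\sqrt N})$ (Ref. [10], Theorem 2.2).
- **(H3)** Let $T_\ell$ rotate the spins about $z$ by an angle growing linearly from $0$ to $2\pi$ over a length $\ell$. Then $\omega(T_\ell)\to-1$ as $\ell\to\infty$. This is proved in Refs. [8,9] for limits of open chains with end fields, which equal $\omega$ by Theorem 2.3 of Ref. [10].

For an operator $w$ attached to a site $j$, let $w^{[\rho]}$ be its normalized partial trace over the sites farther than $\rho$ from $j$. Put
$$\|w\|_p=\max\Big(\|w\|,\ \sup_{\rho\ge1}\rho^p\|w-w^{[\rho]}\|\Big).$$
We call $w$ *quasi-local of size $M$* if $\|w\|_p\le C_pM$ for all $p$. A *local sum* has one such Hermitian term per site. The size is 1 unless stated, and $O(x^{-\infty})$ means smaller than every power of $1/x$.

Fix $g>0$ and a smooth, real, even function $\chi$ supported in $(-g,g)$, with $\chi(0)=1$. In the eigenbasis of a Hamiltonian $H$ define
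$$F(y)_{mn}=\chi(E_m-E_n)\,y_{mn},\qquad J(y)_{mn}=i\,\frac{1-\chi(E_m-E_n)}{E_m-E_n}\,y_{mn},$$
where the fraction is zero for $E_m=E_n$. Then $y+i[H,J(y)]=F(y)$.

For a path $H(s)=\sum_jh_j(s)$, the spectral flow [12] is defined by $U'=iDU$, $D=J(H')$, $U(0)=1$. It satisfies
$$U^\dagger H(s)U=H(0)+\sum_j\Phi_j,\qquad \Phi_j=\int_0^sU^\dagger F(h_j')\,U\,ds'.\tag{5}$$
Suppose a group of lowest levels stays separated from the rest by at least $g$. Then $U$ transports their spectral projector $P(s)$, and every $F(y)$ commutes with $P(s)$. Hence *each $\Phi_j$ commutes with $P(0)$*.

Following Ref. [13], we will use this to show that the separation is in fact strictly larger than $g$. By continuity at fixed $L$, it then persists along the whole path.

We need three standard consequences of the Lieb-Robinson bounds, all uniform in $L$ [12,14].

- **(Q1)** If $H$ is a local sum, $F$ and $J$ preserve quasi-locality and size. Changing $H$ by a local sum of size $s$ changes the image of an operator of size 1 by one of size $s$.
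- **(Q2)** Evolution for a bounded time $s$ under local sums changes a quasi-local operator of size 1 by one of size $s$.
- **(Q3)** In a unique gapped ground state of a bounded finite-range interaction, connected correlations decay exponentially. The prefactor is bounded by the product of the norms times a polynomial in the size of the smaller support.

Passing to the interaction picture and using (Q2) gives a fourth fact.

- **(Q4)** Suppose two generators differ by two quasi-local operators a distance $r$ apart. Then their evolutions differ by a factor $Z_-Z_++O(r^{-\infty})$, where $Z_\pm$ are unitaries quasi-local at the two points.

### B. String Operators

For an interval $I$ of $r\le L/2$ sites let $R_I=\exp(i\pi\sum_{j\in I}S_j^z)$. We call operators even or odd according to their parity under the global $\pi$ rotation about $x$. Since the spin is an integer, $R_I$ is even.

**Lemma 1.** Let $U$ be generated in a bounded time $s$ by local sums with rotation invariant terms. Let $\Psi$ be the unique, uniformly gapped ground state of a rotation invariant finite-range interaction.

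(a) $\|U^\dagger R_IU-R_I\|\le Cs$, and $U^\dagger R_IU=Z_-Z_+R_I+O(r^{-\infty})$ with even unitaries $Z_\pm$ quasi-local at the ends of $I$.

(b) $R_I\Psi=\tilde Z_-\tilde Z_+\Psi+O(r^{-\infty})$ with unitaries $\tilde Z_\pm$ quasi-local at the ends.

(c) If each of the two subchains carries the state $\Psi$, the string order parameter of $U(\Psi\otimes\Psi)$ is zero.

Part (b) uses the dressed charge of Ref. [15]. Part (c) is a form of the selection rule of Ref. [16].

*Proof.* (a) Let $D$ be the generator. A term of $D$ at distance $x$ from the nearer end of $I$ commutes with $R_I$ up to $O(x^{-\infty})$. Thus $R_IDR_I^\dagger-D$ is a sum of two even quasi-local operators at the ends. Integrating its norm gives the first claim, and (Q4) gives the second.

(b) Let $M=\sum_{j\in I}S^z_j$, and take $g$ below the gap. Then $F(M)\Psi=\langle M\rangle\Psi=0$. The difference $F(M)-M=J(i[H,M])$ is a sum of two quasi-local operators at the ends. Apply (Q4) to $e^{i\pi M}e^{-i\pi F(M)}$ and act on $\Psi$.

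(c) On a single chain, (b) and (Q3) give
$$\langle XX'R_I\rangle=\langle X\tilde Z_-\rangle\langle X'\tilde Z_+\rangle+o(1)\tag{6}$$
for local operators $X,X'$ at the two ends. The left side vanishes if their parities differ.

By (a), the correlator in question is $\langle XX'R_I\rangle+o(1)$ in $\Psi\otimes\Psi$, with $X,X'$ odd and quasi-local. We may absorb one factor of $R_I$ into $X'$, so that both subchains carry strings of equal length. We may also approximate $X,X'$ by odd local operators, uniformly in $r$.

Expand them in products over the subchains $a,b$. This gives finitely many terms $\langle X_aX_a'R\rangle\langle X_bX_b'R\rangle$, in which $X_a,X_b$ have opposite parities, and so do $X_a',X_b'$. Such a term vanishes by symmetry either as it stands or after exchanging $X_a'$ and $X_b'$. By (6), the exchange changes it by $o(1)$. ∎

### C. Stability of the Two Limits

Let $H_N$ be one Heisenberg ring of even length $N$, or two decoupled rings side by side. In the second case a "site" is a cell of two spins. Write $E_N$ and $\Psi_N$ for the ground state energy and vector, and $\omega$ for the limit state. By (H2), $E_N=Ne_\infty+O(N^{-\infty})$.

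These Hamiltonians are not frustration free, so the stability theorems of Ref. [13] do not apply. We use reflection positivity [17] instead, in the transfer matrix form also employed in Refs. [8,10]. Gap stability in chains is the subject of Ref. [18] as well, which we could not consult. We claim no priority for this auxiliary step.

Let $\theta$ be reflection combined with complex conjugation in the Cartesian spin basis.

**Lemma 2.** Cut the ring into at least two blocks of lengths $\ell_i\ge2$, and let $B_i$ be any Hermitian operator on block $i$. With $E(\cdot)$ the lowest eigenvalue,
$$E\Big(H_N+\sum_iB_i\Big)\ \ge\ \frac12\sum_iE\big(H_{2\ell_i}+B_i+\theta B_i\big).\tag{7}$$
Here $B_i$ and $\theta B_i$ act on the two halves of the ring of length $2\ell_i$.

*Proof.* The matrices $G^a=iS^a$ are real, and $-\mathbf S\cdot\mathbf S'=\sum_aG^a\otimes G^a$. In the Trotter formula for the partition function, use the factor $1+\tau\sum_aG^a\otimes G^a$ for each cut bond and expand. Assign a factor $\sqrt\tau$ to each $G^a$.

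The result is $\mathrm{Tr}\prod_iM_i$, where $M_i(x,y)$ is the trace over block $i$ with the sequences of insertions $x,y$ at its two ends. We have $|\mathrm{Tr}\prod_iM_i|\le\prod_i\|M_i\|_{\rm HS}$.

Since the $G^a$ are real, $\sum_{x,y}M_i(x,y)\overline{M_i(x,y)}$ is the same Trotter expression for block $i$ joined at both ends to its conjugate mirror image. Let $\tau\to0$ and then the temperature tend to zero. ∎

A first consequence is that, for every $B$ supported on $N/2$ consecutive sites,
$$|\langle B\rangle_N-\omega(B)|\le\|B\|\,O(N^{-\infty}).\tag{8}$$
To see this, take $B$ Hermitian of norm 1. Apply (7) to a ring of length $nN$, with $tB$ on each of its $2n$ blocks. The left side is at most $E_{nN}+2nt\langle B\rangle_{nN}$. For small $|t|$, (H1) shows that the right side is at least $n(E_N+2t\langle B\rangle_N-Ct^2)$. Letting $n\to\infty$ gives
$$2t\,[\langle B\rangle_N-\omega(B)]\le Ne_\infty-E_N+Ct^2 .$$
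Optimizing over $t$ yields (8).

**Lemma 3.** For large $N$, Hermitian operators $w_j$ with $\|w_j\|_4\le M$ and $w_j\Psi_N=0$ satisfy
$$\pm\sum_jw_j\le CM\,(H_N-E_N).$$

*Proof.* Let $\mathcal W_\sigma$ be the set of Hermitian $w$ supported within distance $\sigma$ of a given site, with $\|w\|\le1$ and
$$\|w-w^{[\rho]}\|\le\rho^{-4},\qquad\omega\big((w^{[\rho]})^2\big)\le\rho^{-8}\qquad(1\le\rho\le\sigma).$$
This class is invariant under $\theta$, and truncation to a radius $\rho\le\sigma$ maps it into $\mathcal W_\rho$.

Call a sum on the ring of length $N$ *admissible* if it has at most one term per site, each in $\mathcal W_{\lfloor\sqrt N\rfloor}$. By (8), an admissible $W$ has $\|W\Psi_N\|\le C/N$. Put $Q=1-|\Psi_N\rangle\langle\Psi_N|$. Let $c_N\ge1$ be the least constant such that
$$QWQ\le c_N(H_N-E_N)$$
for all admissible $W$. It is finite by (H1). We show that it is bounded.

Cut the ring into four blocks of nearly equal lengths $\ell_i$. Put $N_i=2\ell_i$, so that $|N_i-N/2|\le1$, and let $b=\max_ic_{N_i}$. Let $\Lambda$ be the set of sites farther than $\sqrt N$ from every cut.

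Given an admissible $W=\sum w_j$, let $W_i$ be the sum of its terms at the sites of $\Lambda$ in block $i$, each truncated to radius $\lfloor\sqrt{N_i}\rfloor$. The total truncation error is at most $C/N$. The sum $W_i+\theta W_i$ is admissible on the ring of length $N_i$, so
$$W_i+\theta W_i\le b\,(H_{N_i}-E_{N_i})+C/N .$$
Apply (7) with $B_i=-W_i/b$, and use $\frac12\sum_iE_{N_i}=E_N+O(N^{-\infty})$. This gives
$$\sum_{j\in\Lambda}w_j\le b\,(H_N-E_N)+Cb/N .$$

Multiply by $Q$ on both sides and use $Q\le(H_N-E_N)/\Delta$. Then average over all translations of the cuts. Since $|\Lambda|/N\ge1-CN^{-1/2}$, we obtain
$$c_N\le(1+CN^{-1/2})\max_ic_{N_i}.$$
The lengths decrease geometrically under iteration, so $c_N$ is bounded.

For the operators in the lemma, (8) shows that $\pm\sum_jw_j^{[\lfloor\sqrt N\rfloor]}/(2M)$ is admissible. The truncation error is at most $CM/N$. Finally $\sum w_j=Q(\sum w_j)Q$, so (H1) absorbs this error. ∎

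Now apply (5) to $H_N+sV$, with $V$ of finite range and $g=\Delta/2$. Each $\Phi_j$ has size $s$ and has $\Psi_N$ as an eigenvector. Subtracting the eigenvalues and using Lemma 3 gives, for small $s$,
$$(1-Cs)(H_N-E_N)\le U^\dagger(H_N+sV)U-E(H_N+sV)\le(1+Cs)(H_N-E_N).\tag{9}$$
For $Cs\le1/4$ the gap stays above $g$, so (9) holds in this whole range.

Take one ring with $s=\alpha$, or two rings of length $L/2$ with $s=1/\alpha$. This proves the gap statements in Theorem 1(a,b). The statements on string order follow from Lemma 1(a,c).

### D. The Phase Transition

We follow the twist argument of Ref. [7]. For real $\ell\in[1,L]$ let
$$T_\ell=\exp\Big(i\sum_{j=0}^{L-1}\vartheta_jS^z_j\Big),\qquad\vartheta_j=2\pi\min(j/\ell,1).$$
A unique ground state is a singlet, so $\langle T_\ell\rangle$ is real.

The twist changes the expectation of $\mathbf S_i\cdot\mathbf S_j$ by $\frac23[\cos(\vartheta_i-\vartheta_j)-1]\langle\mathbf S_i\cdot\mathbf S_j\rangle$. This is at most $\frac23(\vartheta_i-\vartheta_j)^2$, with angles taken modulo $2\pi$. Summing over bonds gives
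$$\Delta_L(\alpha)\,\big(1-\langle T_\ell\rangle^2\big)\le\frac{8\pi^2(1+4\alpha)}{3\ell}.\tag{10}$$

At $\alpha=0$, (H2) and (H3) give $\langle T_{\ell_0}\rangle<0$ for a fixed large $\ell_0$ and all large $L$. By (10), the expectation cannot vanish as $\ell$ grows from $\ell_0$ to $L$. Hence $z_L(0)<0$.

At $\alpha=\infty$ the twist factorizes over the subchains. The extra uniform rotation of the odd subchain acts trivially on its singlet ground state. Hence $z_L(\infty)=z_{L/2}(0)^2>0$.

On $[0,\alpha_1]$ and $[\alpha_2,\infty]$, (9) and (10) give $z_L^2=1-O(1/L)$, and continuity fixes the signs. Between these intervals, either the ground state is degenerate somewhere, or $z_L$ is continuous and passes through zero. In the first case $\Delta_L=0$, and in the second (10) gives the stated bound. This completes the proof of Theorem 1. ∎

### E. Calculation of the Subchain String Correlator

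Put $\varepsilon=1/\alpha$. Let $U(s)$, with generator $D=\sum_nd_n$, be the flow for two rings coupled by $sV$, where
$$V=\sum_n\mathbf S_{2n}\cdot(\mathbf S_{2n-1}+\mathbf S_{2n+1}).$$
In this subsection brackets refer to the decoupled ground state $\Psi_N$, and distances are counted in cells.

Let $Y=S^z_0S^z_{2r}$, and let $R$ be the string in $\mathcal G(r)$. Let $R_e$ be the $\pi$ rotation about $z$ of the entire even subchain. By (Q2),
$$\mathcal G(r)=\langle Y\,(U^\dagger RUR^\dagger)\,R\rangle+O(\varepsilon).$$
The unitary in parentheses is generated by $U^\dagger(RDR^\dagger-D)U$. Up to end terms of norm $O(1)$, this generator equals
$$\sum_{n=1}^rb_n(s),\qquad b_n=U^\dagger(R_ed_nR_e^\dagger-d_n)U .$$
Let $\mathcal U(s)$ be the evolution generated by this sum. By (Q1) and (Q2), $b_n(s)-b_n(0)$ has size $s$.

In the Cartesian basis, the Hamiltonian, $R_e$ and $\Psi_N$ are real. Hence $d_n$ is imaginary, $U$ is real, and $b_n$ is imaginary and Hermitian. It follows that $\langle b_n(s)\rangle=0$.

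We next compute the variance per cell. We have $iD(0)\Psi_N=-(H_N-E_N)^{-1}V\Psi_N$ and $R_eVR_e^\dagger-V=-2(V^{xx}+V^{yy})$. The two components contribute equally and without cross terms, because each subchain is separately rotation invariant. Therefore
$$2\kappa_N:=\sum_m\langle b_0(0)b_m(0)\rangle=\frac8N\big\|(H_N-E_N)^{-1}V^{zz}\Psi_N\big\|^2 .$$
Using $x^{-2}=\int_0^\infty\tau e^{-\tau x}d\tau$, we find
$$\kappa_N=4\int_0^\infty\tau\sum_mC_m\,(2C_m+C_{m-1}+C_{m+1})\,d\tau ,$$
with the correlators of the finite ring. By (H2), the gap and clustering, $\kappa_N\to\kappa$. The limit is positive because $C_0(0)=2/3$ and $C_m(0)\to0$, so the sums $C_m+C_{m+1}$ cannot all vanish.

We may assume $\delta<1$. Set $\ell=\varepsilon^{-\delta/2}$. If $r\le20\ell$, then $\mathcal U(\varepsilon)=1+O(\varepsilon\ell)$ and (2) is immediate.

Otherwise Lemma 1(b) gives $R\Psi_N=Z\Psi_N+O(\varepsilon)$, where $\|Z\|\le1$ and $Z$ acts within distance $\ell$ of the two ends. Define $f(s)=\langle Y\mathcal U(s)Z\rangle$. Then
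$$f(0)=\mathcal O_0(r)+O(\varepsilon),\qquad f(\varepsilon)=\mathcal G(r)+O(\varepsilon),\qquad f'=i\sum_n\langle Yb_n\mathcal UZ\rangle ,$$
where the correlators are still those of the ring.

Fix $n$ farther than $6\ell$ from both ends. For $k\le5\ell$ let $B_k=\sum_{|m-n|\le k}b_m$, and let $\mathcal U_k$ be the evolution with $B_k$ removed from the generator. Duhamel's formula reads
$$\mathcal U(s)-\mathcal U_k(s)=i\int_0^s\mathcal U(s)\,\mathcal U(t)^\dagger B_k(t)\,\mathcal U_k(t)\,dt .$$
It gives $\mathcal U-\mathcal U_k=O(k\varepsilon)$. Inserting this back and using (Q2), we obtain
$$\mathcal U=\mathcal U_{2\ell}+is\,B_{2\ell}(0)\,\mathcal U_{5\ell}+O(\ell^2\varepsilon^2).$$

Up to an error $O(\ell^{-\infty})$ independent of $r$, the unitary $\mathcal U_k$ acts trivially within distance $k-\ell$ of $n$. We can therefore apply (Q3) to both terms. The first contributes $O(\ell^{-\infty})$, since $\langle b_n\rangle=0$. In the second, $\langle b_n(0)B_{2\ell}(0)\rangle=2\kappa_N+O(\ell^{-\infty})$ factors out. Hence
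$$i\langle Yb_n\mathcal UZ\rangle=-2\kappa_Ns\,f(s)+O(\ell^2\varepsilon^2).$$

The $O(\ell)$ cells near the ends contribute $O(\ell)$ in total, so
$$f'=-2\kappa_Nrs\,f+O(r\ell^2\varepsilon^2+\ell).$$
We integrate this using
$$\int_0^\varepsilon e^{-\kappa_Nr(\varepsilon^2-s^2)}ds\le\min\Big(\varepsilon,\frac1{\kappa_Nr\varepsilon}\Big).$$
The result is $f(\varepsilon)=f(0)e^{-\kappa_Nr\varepsilon^2}+O(\ell^2\varepsilon)$, uniformly in $r$. Letting $N\to\infty$ proves Theorem 2. ∎

## V. Analytical Results: The First Order Transition

### A. Ground States and Gap of the Four-Spin Term

Represent states by polynomials of degree at most 2 in each variable $x_j$, and write $[ij]=x_i-x_j$. Then $P_{ij}\psi=0$ exactly when $[ij]$ divides $\psi$ [19]. On four sites $\mathcal V^1\cap\mathcal V^2=0$, because a common element is divisible by $[12][23][24]$, which has degree 3 in $x_2$.

**Lemma 4.** On an interval $I$ of at least four sites, $\ker K=\mathcal V_I^1+\mathcal V_I^2$. On a large ring, $\ker K$ is spanned by $\Omega_1$ and $\Omega_2$.

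*Proof.* Each four-site window splits $\psi\in\ker K$ uniquely into a $\mathcal V^1$ part and a $\mathcal V^2$ part. We show that adjacent windows give the same splitting.

For the windows $1234$ and $2345$, degree counting shows that the $\mathcal V^1$ parts are
$$[12][23][34]\,p(x_1,x_4,x_5)\qquad\text{and}\qquad[23][34][45]\,q(x_1,x_2,x_5).$$
Here $p$ has degree at most 1 in $x_4$, and the variables of other sites are suppressed. Both $\mathcal V^2$ parts are divisible by $[24]$. Setting $x_4=x_2$ therefore gives
$$[12]\,p(x_1,x_2,x_5)=[25]\,q(x_1,x_2,x_5).$$
Thus $p=[45]\,u(x_1,x_5)$ and $q=[12]\,u(x_1,x_5)$ for a single polynomial $u$, and the two $\mathcal V^1$ parts coincide.

One part of $\psi$ is consequently divisible by every $[j,j+1]$, and the other by every $[j,j+2]$. On a ring these factors exhaust the available degree. ∎

Write $K_0=K$ and $K_d=\sum_jP_{j,j+d}$ for $d=1,2$. Let $\Pi^d_I$ project onto the kernel of $K_d$ restricted to $I$. For $d=1,2$, the known properties of the AKLT chain [2,20] give
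$$\|\Pi^d_Iy\,\Pi^d_I-\omega_d(y)\Pi^d_I\|\le C\|y\|e^{-cx},\qquad\|\Pi^d_I\Pi^d_{I'}-\Pi^d_{I\cup I'}\|\le Ce^{-c|I\cap I'|}.\tag{11}$$
Here $\omega_d$ is the infinite-volume state, and $y$ is supported in $I$ at distance $x$ from its ends.

On four sites $\zeta=\|\Pi^1\Pi^2\|<1$. If $I\cap I'$ contains $m$ disjoint four-site windows outside the support of $y$, inserting their projectors gives
$$\|\Pi^1_I\,y\,\Pi^2_{I'}\|\le\zeta^m\|y\|.\tag{12}$$
By Lemma 4 and (12), $\Pi^0_I=\Pi^1_I+\Pi^2_I+O(e^{-c|I|})$. Hence the second bound in (11) also holds for $d=0$.

The gap follows by the standard argument [20]. Divide the chain into blocks of large bounded length, and let $h_i$ be $1-\Pi^d$ on two consecutive blocks. Then (11) gives $\{h_i,h_{i+1}\}\ge-\frac14(h_i+h_{i+1})$, so that $(\sum h_i)^2\ge\frac12\sum h_i$. Also $K_d\ge c\sum h_i$. Thus $K_0,K_1,K_2$ have a gap of at least some $\gamma>0$ above their kernels, on all intervals and large rings.

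The next lemma adapts the relative bound of Ref. [13].

**Lemma 5.** Let $W$ be the sum of the translates of a Hermitian $w$ with $\|w\|_4\le M$. If $\|w\Omega_d\|\le ML^{-4}$ for $d=1$ or $d=2$, then
$$\pm W\le CM(K_d+L^{-3}).$$
If the hypothesis holds for both states, the conclusion also holds with $d=0$.

*Proof.* Let $\Pi_\rho$ be the projector $\Pi^d$ on the interval of radius $\rho$ around the site of $w$, for $2\le\rho\le L/4$. For $d=1,2$, apply the first bound in (11) to $(w^{[\lfloor\rho/2\rfloor]})^2$ and compare with its expectation in $\Omega_d$. This gives $\|w\Pi_\rho\|\le CM\rho^{-4}$. The same bound follows for $d=0$, since (12) keeps the angle between the two subspaces away from zero.

The operator $w_\rho=(1-\Pi_\rho)w^{[\rho]}(1-\Pi_\rho)$ is therefore within $CM\rho^{-4}$ of $w$. Put $w_1=0$. The projectors $\Pi_\rho$ decrease with $\rho$, so
$$\pm(w_\rho-w_{\rho-1})\le CM\rho^{-4}(1-\Pi_\rho).$$
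The translates of $1-\Pi_\rho$ sum to at most $(2\rho+1)K_d/\gamma$. Now sum over $\rho$. The translates of the remainder $w-w_{L/4}$ have total norm at most $CML^{-3}$. ∎

### B. Tuning to Coexistence

Write $H(\alpha,\lambda)/\lambda=K+\eta V$, where $\eta=(1+\alpha)/\lambda$ is small and $V=H(\alpha)/(1+\alpha)$ has local term $v$. We take $g=\gamma/8$ from now on.

The idea of balancing the dressed energies of two phases comes from Pirogov-Sinai theory [21]. We implement it within the spectral flow. Fix $d\in\{1,2\}$, let $\bar d=3-d$, and define
$$\mathcal D(y)=\langle\Omega_{\bar d}|y|\Omega_{\bar d}\rangle-\langle\Omega_d|y|\Omega_d\rangle .$$
Consider the path $K+sV-\nu(s)K_d$ for $0\le s\le\eta$, where $\nu(0)=0$ and
$$\nu'=\frac{\mathcal D\big(U^\dagger F(v)U\big)}{\mathcal D\big(U^\dagger F(P_{0,d})U\big)} .\tag{13}$$
Together with $U'=iDU$, this is a smooth finite-dimensional differential equation as long as the denominator is nonzero.

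At $s=0$ the denominator equals $\mathcal D(P_{0,d})$. For large $L$ this tends to $5/9$ if $d=1$ and to $20/27$ if $d=2$. While $|\nu'|$ stays below a fixed bound, (Q1) and (Q2) show that numerator and denominator change only by $O(s)$. For small $\eta$ the denominator thus stays above $1/2$, which in turn maintains the bound on $|\nu'|$. The solution exists on $[0,\eta]$, and
$$\nu_d:=\nu(\eta)=\eta\left[\frac{\mathcal D(v)}{\mathcal D(P_{0,d})}+O(\eta)\right].\tag{14}$$

Apply (5) to the two lowest levels. Each $\Phi_j$ has size $s$ and preserves $\ker K$. By (13), its expectations in $\Omega_1$ and $\Omega_2$ have a common value $\varphi$. By (12), its matrix element between them is $O(sL^{-\infty})$, and their overlap is exponentially small. Hence $(\Phi_j-\varphi)\Omega_{1,2}=O(sL^{-\infty})$.

Lemma 5 now bounds $\pm\sum_j(\Phi_j-\varphi)$ by $Cs(K+L^{-3})$. By the min-max principle, the two lowest levels remain separated from the rest by more than $\gamma/2$. The argument therefore extends to $s=\eta$, where $H_d^*=K+\eta V-\nu_dK_d$ satisfies
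$$U^\dagger H^*_dU=L\varphi+K+W,\qquad\pm W\le C\eta(K+L^{-3}),\qquad W\Omega_{1,2}=O(L^{-\infty}).\tag{15}$$
In particular, $U\Omega_1$ and $U\Omega_2$ both have the ground state energy of $H_d^*$, up to $o(1)$.

### C. The Two Sides of the Transition

We say that a Hamiltonian is *in phase $a$*, for $a=1,2$, if two conditions hold. Its ground state is unique, with gap at least $\gamma/8$. Moreover, this state equals $\tilde U\Omega_a+o(1)$, where $\tilde U$ is generated in a time $O(\eta)$ by local sums with rotation invariant terms.

**Lemma 6.** Let $a,d\in\{1,2\}$ and $0<t_0\le t\le1$. For $L\ge L(t_0)$, the Hamiltonian $H^*_d+tK_a$ is in phase $a$. The required smallness of $\eta$ does not depend on $t_0$.

*Proof.* We first show that, for large $L$,
$$K+tK_a\ge\frac\gamma4\big(1-|\Omega_a\rangle\langle\Omega_a|\big).\tag{16}$$
Split a unit vector $\psi\perp\Omega_a$ as $\psi_0+\psi_1$, with $\psi_0\in\ker K$ and $\psi_1\perp\ker K$. If $\|\psi_1\|\ge1/2$, then $\langle K\rangle\ge\gamma/4$. Otherwise we use $\langle\Omega_{\bar a}|K_a|\Omega_{\bar a}\rangle\ge L/2$ and $\|K_a\|\le L$ to get
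$$\|K_a^{1/2}\psi\|\ge\Big(\sqrt{3/8}-\tfrac12\Big)\sqrt L .$$
This proves (16).

By (15) and (16), the operator $K+W+tK_a$ has a gap of at least $\gamma/5$ and a ground state $\Omega_a+O(L^{-\infty})$. It differs from $U^\dagger(H_d^*+tK_a)U-L\varphi$ by $t(U^\dagger K_aU-K_a)$, which is a local sum of size $t\eta$.

Switch this difference on linearly and apply (5) to the lowest level. After subtracting constants, the new terms have size $t\eta$ and annihilate $\Omega_a$ up to $O(t\eta L^{-\infty})$. Lemma 5 bounds their sum by $Ct\eta(K_a+L^{-3})$.

Up to a constant, the transformed Hamiltonian is thus at least $(1-C\eta)(K+tK_a)-o(1)$, while its expectation in $\Omega_a$ is $o(1)$. By (16), its gap remains above $\gamma/5>g$ along the whole path. Composing the two flows gives $\tilde U$. ∎

### D. Location and Order of the Transition

The function $e(\alpha)$ is concave. Consider translation invariant states whose energy is within $o(L)$ of the minimum. By the variational principle, every limit point of $\langle\mathbf S_0\cdot\mathbf S_2\rangle$ in such states is a supporting slope of $e$ at $\alpha$. By (Q2) and (4), this expectation is $4/9+O(\eta)$ in a dressed $\Omega_1$ and $-4/3+O(\eta)$ in a dressed $\Omega_2$.

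Fix $\alpha$, and take any sequence of lengths along which $\nu_1$ and $\nu_2$ converge. There are three cases.

1. **Some $\nu_d$ has a positive limit.** By Lemma 6, $K+\eta V=H_d^*+\nu_dK_d$ is in phase $d$.
2. **Some $\nu_d$ tends to zero.** Then $K+\eta V$ differs from $H_d^*$ by $o(L)$. By (15), slopes near $4/9$ and near $-4/3$ both support $e$ at $\alpha$.
3. **Both limits are negative.** Then $H_1^*+|\nu_2|K_2=H_2^*+|\nu_1|K_1$. By Lemma 6 this operator is in both phases. That is impossible, because the phases give different values of $\langle\mathbf S_0\cdot\mathbf S_2\rangle$.

By (4) and (14), case 1 holds with $d=1$ for $\alpha<3/4-C/\lambda$, and with $d=2$ for $3/4+C/\lambda<\alpha\le1$. Hence $-4/9$ is a supporting slope at some $\alpha_T=3/4+O(1/\lambda)$. This point is unique. Otherwise $e$ would have derivative $-4/9$ on an interval, contradicting both remaining cases.

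For $\alpha<\alpha_T$ all supporting slopes are at least $-4/9$, so only case 1 with $d=1$ can occur. Every sequence of lengths has a subsequence of the kind considered, so all large rings are in phase 1. In the same way, all large rings are in phase 2 for $\alpha>\alpha_T$.

Part (a) of Theorem 3 follows from the definition of the phases and (Q3). Part (b) follows from Lemma 1(a,c) and the AKLT string order $4/9$. Part (c) follows by letting $\alpha$ approach $\alpha_T$ from either side. ∎

## VI. Conclusion

The frustrated $S=1$ Heisenberg chain has two distinct gapped phases, and it cannot pass between them by a crossover. At strong frustration, the string correlator of one subchain decays over $2\alpha^2/\kappa$ sites. This answers, at large $\alpha$, the question on that length raised in Ref. [1].

With a strong four-spin term, the first order scenario of Ref. [1] holds rigorously. It includes a kink in the energy and a bounded correlation length on the NNN side, neither of which could be resolved there. The variational value $3/4$ is the exact limit of the transition point as $\lambda\to\infty$.

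We have not shown that the transition at $\lambda=0$ is unique or of first order, and we have no useful numerical bounds on $\alpha_1$, $\alpha_2$ or the threshold in $\lambda$. Whether the line $\alpha_T(\lambda)$ continues to the numerically known point $\alpha\approx0.7606$ at $\lambda=0$ remains open.
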